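\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumitem,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Part sizes five and six, and Noel's conjecture]{On the choice number of complete multipartite graphs with part size five or six, and Noel's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K_{s*k}$ be the complete $k$-partite graph whose parts have size $s$. For $s=2,3,4$ its choice number is known to be $\lceil(2(s-1)k-s+2)/s\rceil$, and Kierstead, Salmon and Wang asked which $s$ obey this formula. We prove that it holds for all large $k$ if and only if $2\le s\le6$. In particular, $\ch(K_{5*k})=\lceil\frac{8k-3}{5}\rceil$ and $\ch(K_{6*k})=\lceil\frac{5k-2}{3}\rceil$ for large $k$. For $s=4,5$ and large $k$ we also prove Noel's conjecture that $K_{s*k}$ has the largest choice number among all $k$-chromatic graphs with at most $sk$ vertices.
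\end{abstract}

\maketitle

\section{Introduction}

An \emph{$l$-list assignment} $L$ for a graph $G$ gives each vertex $v$ a set $L(v)$ of $l$ colors. An \emph{$L$-coloring} is a proper coloring in which every vertex takes a color from its own list. If every $l$-list assignment admits such a coloring then $G$ is \emph{$l$-choosable}, and the least such $l$ is the \emph{choice number} $\ch(G)$.

The parameter goes back to Vizing \cite{Viz} and to Erd\H{o}s, Rubin and Taylor \cite{ERT}. The latter proposed computing it for $K_{s*k}$, the complete $k$-partite graph with parts of size $s$. Alon \cite{Alon92} showed that the answer has order $k\log s$, and asymptotic formulas for $s\to\infty$ were found by Gazit and Krivelevich \cite{GK} and by Alon \cite{Alon20}. For fixed $s$ one hopes for the exact value. The natural candidate is
\[
l(s,k):=\left\lceil\frac{2(s-1)k-s+2}{s}\right\rceil,
\]
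the least integer $l$ with $sl>(s-1)(2k-1)$. It comes from a standard construction.

\begin{example}\label{ex}
$\ch(K_{s*k})\ge l:=l(s,k)$. Since $s(2k-l)\ge2k-1$, a set of $2k-1$ colors can be split into $s$ blocks of size at most $2k-l$. Give the $i$th vertex of each part all colors outside the $i$th block. Every list has at least $l-1$ colors. No color can be used on a whole part, so a coloring would need $2k$ colors.
\end{example}

This bound is sharp in the three cases settled so far.

\begin{thm}[Erd\H{o}s, Rubin and Taylor \cite{ERT}; Kierstead \cite{Kie}; Kierstead, Salmon and Wang \cite{KSW}]\label{known}
If $s\in\{2,3,4\}$ then, for every $k\ge1$,
\begin{equation}\label{formula}
\ch(K_{s*k})=l(s,k).
\end{equation}
\end{thm}

Kierstead, Salmon and Wang \cite{KSW} asked for which $s$ formula \eqref{formula} holds for every $k$, and ruled out $s\ge15$. For $s=5$ and $s=6$ the best published upper bounds that we know of come from the following extension of Ohba's conjecture, which was proved by Noel, Reed and Wu \cite{NRW}.

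\begin{thm}[Noel, West, Wu and Zhu \cite{NWWZ}]\label{nwwz}
Every $k$-chromatic graph $G$ with $n$ vertices satisfies $\ch(G)\le\max\{k,\lceil\frac{n+k-1}{3}\rceil\}$.
\end{thm}

This places $\ch(K_{5*k})$ between about $8k/5$ and $2k$, and $\ch(K_{6*k})$ between about $5k/3$ and $7k/3$. Finding the true values, starting with $s=5$, is posed as a problem in \cite{NWWZ}. Theorem~\ref{nwwz} also contains the cases $s=2,3$ of the next conjecture.

\begin{conj}[Noel \cite{Noel}]\label{noel}
For $s,k\ge2$, every $k$-chromatic graph $G$ with at most $sk$ vertices satisfies $\ch(G)\le\ch(K_{s*k})$.
\end{conj}

Our main result is the following.

\begin{thm}\label{main}
There is a $k_0$ such that the following hold for all $k\ge k_0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $s\in\{4,5\}$, then every $k$-chromatic graph with at most $sk$ vertices is $l(s,k)$-choosable.
\item $K_{6*k}$ is $l(6,k)$-choosable.
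\end{enumerate}
\end{thm}

The formula goes no further.

\begin{thm}\label{fail}
For every $s\ge7$ there are infinitely many $k$ with $\ch(K_{s*k})>l(s,k)$.
\end{thm}

Together with Example~\ref{ex} and Theorem~\ref{known}, these give:

\begin{cor}
Formula \eqref{formula} holds for all large $k$ if and only if $2\le s\le6$. In particular, for large $k$,
\[
\ch(K_{5*k})=\left\lceil\frac{8k-3}{5}\right\rceil\quad\text{and}\quad\ch(K_{6*k})=\left\lceil\frac{5k-2}{3}\right\rceil .
\]
Conjecture~\ref{noel} holds for $s=4$ and $s=5$ when $k$ is large.
\end{cor}

We do not settle the range $k<k_0$, and the $k_0$ given by our proof is large. So the question of \cite{KSW}, in its original form, is reduced to the finitely many graphs $K_{5*k}$ and $K_{6*k}$ with $k<k_0$.

The proofs in \cite{Kie,KSW,NWWZ} merge vertices within parts and then apply Hall's Theorem. We keep their device of reserving some parts for special treatment, but replace the case analysis by a stability argument. In Section~2 we attach a weighted set cover problem to each part, find its worst case for parts of size at most six, and round fractional solutions at random. It follows that in a counterexample almost every part looks like a part of Example~\ref{ex}. In Section~3 we color such list assignments with no loss at all, using matroid base packing. Theorem~\ref{fail} is proved in Section~4.

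\section{Set-up}

Let $G$ be a complete $k$-partite graph with set of parts $\mathcal P$. Let $L$ be an $l$-list assignment for $G$, and let $C$ be the union of the lists. A \emph{cover} of a part $X$ is a set of colors that meets $L(v)$ for every $v\in X$. Thus $G$ has an $L$-coloring if and only if its parts have pairwise disjoint covers. Put $W(X)=\bigcup_{v\in X}L(v)$. For nonempty $S\subseteq X$, the \emph{class} $K(X,S)$ is the set of colors $\alpha$ with $\{v\in X:\alpha\in L(v)\}=S$. We write $X-v$ for $X\smallsetminus\{v\}$.

We need two known results.

\begin{lem}[Small Pot Lemma; Kierstead \cite{Kie}, Reed and Sudakov \cite{RS}]\label{pot}
If $G$ is not $l$-choosable, then it has an $l$-list assignment $L$ with $|C|<|V(G)|$ and no $L$-coloring.
\end{lem}

\begin{thm}[Edmonds and Fulkerson \cite{EF}]\label{pack}
Matroids on a common finite set $E$, with rank functions $\rk_1,\dots,\rk_p$, have pairwise disjoint bases if and only if
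\[
|B|\ge\sum_{i=1}^p\bigl(\rk_i(E)-\rk_i(E\smallsetminus B)\bigr)\quad\text{for all }B\subseteq E.
\]
\end{thm}

Let $X$ be an $s$-set. A \emph{fractional partition} of $X$ assigns weights $x_S\ge0$ to the nonempty sets $S\subseteq X$ so that $\sum_{S\ni v}x_S=1$ for all $v\in X$. The fractional partitions form a polytope. Its vertices, which are Shapley's minimal balanced collections \cite{Sha}, have at most $s$ nonzero coordinates. For $s\ge2$ let $x^*$ be the fractional partition with $x^*_{X-v}=1/(s-1)$ for every $v$.

A family $\mathcal S$ of subsets is \emph{covering} if its union is $X$. A \emph{packing} in $x$ assigns weights $z_{\mathcal S}\ge0$ to the covering families so that $\sum_{\mathcal S\ni S}z_{\mathcal S}\le x_S$ for all $S$. Let $\nu(x)$ be the largest total weight of a packing, and put
\[
\rho(x)=1/\nu(x),\qquad\gamma_s=\max_x\rho(x).
\]
Clearly $0<\nu(x)\le1$. Since $\nu$ is concave, $\gamma_s$ is attained at a vertex.

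By linear programming duality, $\rho(x)$ is the largest $F$ for which there are costs $c_S\ge0$ with $\sum x_Sc_S=1$ such that every covering family in the support of $x$ costs at least $F$. So $\gamma_s$ is the integrality gap of weighted set cover on $s$ points. For a part $X$ of $G$, the numbers $x_S=|K(X,S)|/l$ form a fractional partition, and we write $\rho(X)$ for its value of $\rho$.

The next lemma bounds $\gamma_s$ recursively. With $\mu=0$ it is the classical greedy argument of Lov\'asz \cite{Lov} and Chv\'atal \cite{Chv}. The gain for $\mu>0$ comes from the small support of a vertex.

\begin{lem}\label{rec}
Let $s\ge2$, $\mu\ge0$ and $\lambda=\mu+1/s$. For $1\le j<s$ let $\Gamma_j\ge\gamma_j$, and put
\[
F_j=\Gamma_j+\Bigl(\sqrt{\lambda(s-j)}-\sqrt{\mu\Gamma_j}\Bigr)^2 .
\]
Then $\gamma_s\le\max_jF_j$. If moreover $s\ge3$, $\Gamma_1=1$ and $F_1>F_j$ for all $j\ge2$, then $\rho(x)<F_1$ for every vertex $x\ne x^*$.
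\end{lem}

\begin{proof}
Suppose a vertex $x$ violates one of the two claims, and put $F=\rho(x)$. In both cases $F\ge F_j$ and $F>\Gamma_j\ge1$ for all $j$. The only vertex with $x_X>0$ has $x_X=1$ and $\rho=1$, so $X$ is not in the support of $x$. Take costs with $\sum x_Sc_S=1$ such that every covering family in the support costs at least $F$.

Fix $S$ in the support, and put $j=s-|S|$ and $\Gamma=\Gamma_j$. The traces of the other sets on $X\smallsetminus S$ form a fractional partition of a $j$-set. Giving each trace the cost of the cheapest set that has it, we see that $X\smallsetminus S$ can be covered at cost at most $\Gamma(1-x_Sc_S)$. Adding $S$ yields
\[
F-\Gamma\le c_S(1-\Gamma x_S).
\]
In particular $1-\Gamma x_S>0$. By the inequality of arithmetic and geometric means,
\[
\Bigl(\lambda|S|-\frac{\mu}{x_S}\Bigr)(1-\Gamma x_S)=\lambda|S|+\mu\Gamma-\frac{\mu}{x_S}-\lambda|S|\Gamma x_S\le F_j-\Gamma .
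\]
Hence $x_Sc_S\ge\lambda|S|x_S-\mu$, with strict inequality if $F>F_j$.

Sum this over the support, which has at most $s$ members. Since $\sum|S|x_S=s$, we get $1\ge\lambda s-\mu s=1$. So $F=F_{s-|S|}$ for every $S$ in the support, which proves the first claim. Under the extra hypotheses it forces $|S|=s-1$ throughout. The equations of a fractional partition then give $x=x^*$.
\end{proof}

\begin{lem}\label{gamma}
The numbers $\gamma_s$ have the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\gamma_1=1$, and $\gamma_s=2-2/s$ for $2\le s\le6$.
\item For $3\le s\le6$ and $\eta>0$ there is $\delta>0$ such that $\rho(x)>\gamma_s-\delta$ implies $x_{X-v}\ge(1-\eta)/(s-1)$ for all $v\in X$.
\item $\gamma_s\le\frac85+\frac{s-5}{11}$ and $\gamma_s\le1+\ln s$ for all $s\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
For $s\le2$ every vertex is an ordinary partition, so $\gamma_1=\gamma_2=1$. For $3\le s\le10$ apply Lemma~\ref{rec} in turn, with $\mu=\frac1{s(s-2)}$ when $s\le6$ and $\mu=\frac1{16}$ when $s\ge7$. Use $\Gamma_1=\Gamma_2=1$, and take the other $\Gamma_j$ from the last column of the table below. The values $F_j$ are as follows, with decimals rounded up.
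\[
{\small
\begin{array}{c|ccccccccc|c}
s&F_1&F_2&F_3&F_4&F_5&F_6&F_7&F_8&F_9&\Gamma_s\\\hline
3&4/3&1.058&&&&&&&&4/3\\
4&3/2&1.263&1.375&&&&&&&3/2\\
5&8/5&1.405&1.521&1.541&&&&&&8/5\\
6&5/3&1.503&1.642&1.657&1.640&&&&&5/3\\
7&1.740&1.583&1.715&1.730&1.706&1.684&&&&1.74\\
8&1.803&1.658&1.796&1.814&1.789&1.751&1.751&&&1.82\\
9&1.863&1.727&1.870&1.892&1.868&1.826&1.808&1.827&&1.90\\
10&1.921&1.793&1.939&1.965&1.943&1.901&1.876&1.875&1.904&1.97
\end{array}}
\]

(a) The table gives the upper bounds. The total weight of $x^*$ is $s/(s-1)$, and a covering family in its support has at least two members. So $\rho(x^*)\ge2-2/s$.

(b) For $3\le s\le6$ the entry $F_1$ is the strict maximum of its row. So there is $\gamma'<\gamma_s$ with $\rho\le\gamma'$ at all vertices other than $x^*$. Write $x$ as a convex combination of vertices, with coefficient $t$ on $x^*$. By concavity, $\nu(x)\ge t/\gamma_s+(1-t)/\gamma'$. Thus $t\ge1-\eta$ if $\delta$ is small enough, and $x\ge tx^*$ coordinatewise.

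(c) The first bound holds for $s\le10$ by the table. With $\mu=0$ we have $F_j=\Gamma_j+(s-j)/s$. Now $(s-j)/s\le(s-j)/11$ for $s\ge11$, and $(s-j)/s\le\ln s-\ln j$ for all $s$. Both bounds follow by induction.
\end{proof}

As a warm-up we round fractional packings at the price of a small error. By Lemmas~\ref{pot} and~\ref{gamma}, this already yields $\ch(K_{s*k})\le l(s,k)+o(k)$ for $2\le s\le6$.

\begin{lem}\label{round}
Let $0<\varepsilon\le1$, and let $k$ be large in terms of $\varepsilon$. If $|V(G)|\le6k$, $|C|\le6k$ and $\sum_{X\in\mathcal P}\rho(X)\le l-\varepsilon k$, then $G$ has an $L$-coloring.
\end{lem}

\begin{proof}
Note that $k\le l\le6k$. Fix $J\ge3$ so large that $\theta:=6(1+12\ln J)/J$ satisfies $2\theta(1+\ln J)\le\varepsilon/12$.

First cover the parts with more than $J$ vertices, one after another. While at most $k/2$ colors have been used, every list has at least $|C|/12$ unused colors. So some unused color lies in at least a twelfth of the uncovered lists of the current part. Choosing such colors, we cover $X$ with at most $1+12\ln|X|\le\theta|X|/6$ colors. In all we use at most $\theta k\le k/2$ colors.

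Now let $|X|\le J$. Delete the used colors from the classes of $X$, and then empty every class that has fewer than $2^{-J}\theta k$ colors left. Call the resulting sets $K'(X,S)$. At most $2\theta k$ colors are lost.

Multiply an optimal packing for $X$ by $l$, and lower its weights until the families containing each $S$ have total weight at most $|K'(X,S)|$. This can be done at a loss of at most $2\theta k$. Since $\rho(X)\le1+\ln J$, the remaining total weight is
\[
Z_X\ge\frac{l}{\rho(X)}-2\theta k\ge\Bigl(1-\frac{\varepsilon}{12}\Bigr)\frac{l}{\rho(X)} .
\]

Independently for each such $X$, choose a covering family $\mathcal S_X$ with probability proportional to its weight. For each $S\in\mathcal S_X$ spread one unit of load evenly over $K'(X,S)$. A fixed color receives from $X$ a load of at most $2^J/(\theta k)$, with mean at most $1/Z_X$. Its total load therefore has mean at most
\[
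\frac{\sum_X\rho(X)}{(1-\varepsilon/12)\,l}\le\frac{1-\varepsilon/6}{1-\varepsilon/12}\le1-\frac{\varepsilon}{12}.
\]
By Hoeffding's inequality this load exceeds $1$ with probability $e^{-\Omega(k)}$. So for some choice every color has load at most $1$. Then any $t$ of the sets $K'(X,S)$ with $S\in\mathcal S_X$ have at least $t$ colors in their union. By Hall's Theorem these sets have distinct representatives, which give disjoint covers of the remaining parts.
\end{proof}

\section{The main theorem}

In this section we prove Theorem~\ref{main}. We first describe the coloring procedure, and then prove the four lemmas that justify it.

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $s\in\{4,5,6\}$ and $\eta=10^{-3}$. Let $k$ be large and $l=l(s,k)$, so that $l>\gamma_sk-1$. Suppose $G$ is a counterexample. Adding edges, we may assume that $G$ is complete $k$-partite with at most $sk$ vertices; if $s=6$ then $G=K_{6*k}$. By Lemma~\ref{pot} there is an $l$-list assignment $L$ with $|C|<sk$ and no $L$-coloring.

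Call a part $X$ \emph{typical} if $|X|=s$ and
\[
|K(X,X-v)|\ge(2/s-\eta)k\quad\text{for all }v\in X.
\]
Call the other parts \emph{exceptional}. Say there are $g$ exceptional parts, with $n_0$ vertices in all. Then $n_0\le sg$, because $|V(G)|\le sk$. By Lemma~\ref{few} below, $g\le n_0\le\eta k$. We reach a contradiction by finding disjoint covers.

\begin{enumerate}[label=\textbf{Step \arabic*.},wide=0pt,itemsep=4pt]
\item Split the typical parts into a set $\mathcal R$ of $r=\lceil6\eta k\rceil$ \emph{reserved} parts and a set $\mathcal U$ of $k-g-r$ \emph{unreserved} parts.

For $X\in\mathcal U$ let $M_X$ be the matroid on $C$ whose independent sets consist of at most two colors, taken from distinct classes of the form $K(X,X-v)$. Every base of $M_X$ is a cover of $X$. Let $\rk_X$ be its rank function, and for $B\subseteq C$ put
\[
d_X(B)=2-\rk_X(C\smallsetminus B),\qquad d(B)=\sum_{X\in\mathcal U}d_X(B).
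\]
The function $d$ is supermodular. We have $d_X(B)=2$ if $B$ contains all $s$ classes $K(X,X-v)$, $d_X(B)=1$ if it contains exactly $s-1$ of them, and $d_X(B)=0$ otherwise. Hence
\begin{equation}\label{sizes}
d_X(B)\ge1\ \Rightarrow\ |B|\ge1.49k,\qquad d_X(B)=2\ \Rightarrow\ |B|\ge2k-r .
\end{equation}

\item We shall cover the reserved and exceptional parts by picking colors one at a time. Let $A$ be the set of colors picked so far. We also keep a balance $q$ of \emph{credits}. Start with $A=\emptyset$ and $q=r+2g$, and maintain the condition
\begin{equation}\label{inv}
|B|\ge d(B)+|A|+q\quad\text{whenever }A\subseteq B\subseteq C\text{ and }d(B)>0 .
\end{equation}
It holds at the start by Lemma~\ref{tight}.

A set $B$ as in \eqref{inv} is \emph{tight} if equality holds. A color is \emph{free} if it lies neither in $A$ nor in a tight set. There are two kinds of picks. A \emph{paid pick} adds any new color to $A$ and lowers $q$ by one. A \emph{free pick} adds a free color to $A$ and leaves $q$ unchanged. Both preserve \eqref{inv}. After $f$ free picks,
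\begin{equation}\label{account}
|A|+q=r+2g+f .
\end{equation}

Below, each reserved part receives at most two colors, at most one of them by a free pick. Each color picked for an exceptional part covers a new vertex of that part. So at all times
\begin{equation}\label{small}
f\le r+n_0,\qquad|A|\le2r+n_0\le14\eta k,\qquad|A|+q\le16\eta k .
\end{equation}

\item As long as some uncovered reserved part has a color outside $A$ in all of its lists, cover that part by a paid pick of this color. Say this happens $j$ times.

\item Treat each of the other $r-j$ reserved parts $Y$ as follows. By Lemma~\ref{free}, $W(Y)$ contains a free color. Take it by a free pick; say it lies in $L(v)$, where $v\in Y$. Then make a paid pick from $K(Y,Y-v)\smallsetminus A$, which is nonempty by \eqref{small}. The two colors cover $Y$. Steps 3 and 4 together spend exactly $r$ credits.

\item Treat each exceptional part $X$ as follows. While some uncovered vertex of $X$ has a free color in its list, take such a color by a free pick. Then finish $X$ with paid picks, each time choosing a color outside $A$ that lies in as many uncovered lists of $X$ as possible. By Lemma~\ref{credits} this step spends at most $2g$ credits. So $q\ge0$ at its end.

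\item Restrict the matroids $M_X$, $X\in\mathcal U$, to $C\smallsetminus A$. By \eqref{sizes} and \eqref{small} they still have rank $2$. By \eqref{inv} and $q\ge0$, every $B\subseteq C\smallsetminus A$ satisfies $|B|\ge d(A\cup B)$. This is the condition of Theorem~\ref{pack}, so the matroids have disjoint bases avoiding $A$. These bases cover the unreserved parts, and we have an $L$-coloring of $G$.
\end{enumerate}

It remains to prove the four lemmas.

\begin{lem}\label{few}
The exceptional parts contain at most $\eta k$ vertices.
\end{lem}

\begin{proof}
Put $\sigma=0.125$ if $s=4$, $\sigma=0.095$ if $s=5$, and $\sigma=0$ if $s=6$. For each part $X$ define
\[
\Delta(X)=\gamma_s+\sigma(|X|-s)-\rho(X).
\]
Let $s\in\{4,5\}$. By Lemma~\ref{gamma}(a) and (c), $\gamma_i<\gamma_s+\sigma(i-s)$ for every $i\ne s$. Since $\sigma>1/11$, the difference grows at least linearly in $i$. So there is a constant $c>0$ with $\Delta(X)\ge c|X|$ whenever $|X|\ne s$. For $s=6$ there are no such parts.

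If $|X|=s$ then $\Delta(X)=\gamma_s-\rho(X)\ge0$. Let $\delta$ be given by Lemma~\ref{gamma}(b). If $\Delta(X)<\delta$, then every class $K(X,X-v)$ has at least $(1-\eta)l/(s-1)\ge(2/s-\eta)k$ colors, so $X$ is typical. Decreasing $c$ if necessary, we may thus assume that $c\le1$ and that $\Delta(X)\ge c|X|$ for every exceptional part.

As $|V(G)|\le sk$, it follows that
\[
\sum_{X\in\mathcal P}\rho(X)\le\gamma_sk-\sum_{X\in\mathcal P}\Delta(X)<l+1-cn_0 .
\]
If $n_0>\eta k$, then Lemma~\ref{round} with $\varepsilon=c\eta/2$ gives an $L$-coloring, a contradiction.
\end{proof}

\begin{lem}\label{tight}
Condition \eqref{inv} holds at the start. At any time at which there is a tight set, the union $T$ of all tight sets is tight, and $|T|\le2k-r+f$.
\end{lem}

\begin{proof}
At the start, let $d(B)>0$. If $d_X(B)\le1$ for all $X\in\mathcal U$, then by \eqref{sizes},
\[
d(B)+q\le(k-g-r)+(r+2g)=k+g\le|B|.
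\]
Otherwise, again by \eqref{sizes},
\[
d(B)+q\le2(k-g-r)+(r+2g)=2k-r\le|B|.
\]

Now let $B$ be tight at some time. By \eqref{sizes} and \eqref{small}, $d(B)\ge1.49k-16\eta k>|\mathcal U|$. So $d_X(B)=2$ for some $X$. Then $|B|\ge2k-r$, and hence $d(B)\ge1.97k$. Therefore $d_X(B)=2$ for more than half of the parts $X\in\mathcal U$.

If $B'$ is also tight, then some $X$ has $d_X(B)=d_X(B')=2$, and so $d(B\cap B')>0$. Thus \eqref{inv} applies to both $B\cap B'$ and $B\cup B'$. By supermodularity,
\[
|B\cup B'|+|B\cap B'|=d(B)+d(B')+2(|A|+q)\le d(B\cup B')+d(B\cap B')+2(|A|+q).
\]
So $B\cup B'$ is tight, and therefore $T$ is tight. Finally, by \eqref{account},
\[
|T|\le2|\mathcal U|+r+2g+f=2k-r+f.\qedhere
\]
\end{proof}

The next lemma is the only place where the exact value of $l$ is used.

\begin{lem}\label{free}
When a part $Y$ is treated in Step 4, $W(Y)$ contains a free color.
\end{lem}

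\begin{proof}
At the end of Step 3 the set $A$ has $j$ colors, and it contains every color common to all lists of $Y$. Every other color lies in at most $s-1$ of these lists. So
\[
(s-1)|W(Y)|+j\ge sl>(s-1)(2k-1),
\]
which gives $|W(Y)|\ge2k-j$.

If there is no tight set, then any color of $W(Y)\smallsetminus A$ is free, and there is one because $|A|<l$. Otherwise the colors that are not free are those of $T$, since $A\subseteq T$. So far $f\le r-j-1$. By Lemma~\ref{tight}, $|T|\le2k-j-1<|W(Y)|$.
\end{proof}

\begin{lem}\label{credits}
Step 5 spends at most $2g$ credits.
\end{lem}

\begin{proof}
Let $X$ be an exceptional part that receives $h$ paid picks. We claim that
\begin{equation}\label{paid}
h\le1+\frac{|X|-1}{s-1}.
\end{equation}
This is clear if $h\le1$, so let $h\ge2$.

When the free picks for $X$ end, no uncovered vertex of $X$ has a free color in its list. Since $|A|<l$, there is a tight set, and all these lists lie in the set $T$ of that moment. By Lemma~\ref{tight} and \eqref{small}, $|T|\le(2+\eta)k$. Each list always keeps at least $l-14\eta k\ge(2-2/s-15\eta)k$ colors outside $A$. By averaging over $T$, each paid pick covers at least a fraction
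\[
\frac{2-2/s-15\eta}{2+\eta}>1-\frac1{s-1}
\]
of the vertices still uncovered. Some vertex is uncovered after $h-1$ paid picks. So $|X|>(s-1)^{h-1}\ge(h-1)(s-1)$, which proves \eqref{paid}.

Summing \eqref{paid} over the exceptional parts and using $n_0\le sg$, we spend at most $g+(n_0-g)/(s-1)\le2g$ credits.
\end{proof}

This completes the proof of Theorem~\ref{main}.
\end{proof}

\section{Larger parts}

In Example~\ref{ex} every part needs two colors. From $s=7$ on, one can do better by forcing three, as was done for $s=15$ in \cite{KSW}. The set systems used below are duals of covering designs with few blocks, which were studied by Mills \cite{Mills}. We claim no novelty for the systems themselves.

\begin{proof}[Proof of Theorem~\ref{fail}]
Let $\mathcal I$ be a multiset of $N=3k-1$ pairwise intersecting subsets of an $s$-set $Y$, and suppose each point lies in at most $D$ members. Label the vertices of each part of $K_{s*k}$ by $Y$. Use the members of $\mathcal I$ as colors, and give the vertex labeled $y$ all colors that do not contain $y$. Any two colors are both missing from some list of each part, so a coloring would need $3k$ colors. Hence $\ch(K_{s*k})>N-D$. As $2k-1=(2N-1)/3$, we have $N-D\ge l(s,k)$ whenever
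\begin{equation}\label{beat}
3s(N-D)>(s-1)(2N-1).
\end{equation}

Let $Y$ contain the six edges of $K_4$ and some of the extra points $a,b,c,d$. Let $P_1,P_2,P_3$ be the perfect matchings of $K_4$, and write $P_1ab$ for $P_1\cup\{a,b\}$, and so on. The four stars of $K_4$ meet each other and every $P_i$. For $t\equiv2\pmod3$, form $\mathcal I$ from the stars and the other members shown below, with the indicated multiplicities.
\[
{\small
\begin{array}{c|c|l|c|c}
s&\text{each star}&\text{other members}&N&D\\\hline
7&t&P_1a,\ P_2a,\ P_3a\ (t\text{ each})&7t&3t\\
8&3t+2&P_1a,\ P_1b\ (2t+1\text{ each});\ P_2ab,\ P_3ab\ (4t+2\text{ each})&24t+14&10t+6\\
9&t&P_1bc,\ P_2ac,\ P_3ab\ (2t\text{ each})&10t&4t\\
10\text{--}14&t&P_1ab,\ P_1cd,\ P_2ac,\ P_2bd,\ P_3ad,\ P_3bc\ (2t\text{ each})&16t&6t
\end{array}}
\]
In each row the members are pairwise intersecting and $N\equiv2\pmod3$. Inequality \eqref{beat} reads, in the four rows,
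\[
\begin{aligned}
84t&>84t-6,&\qquad 336t+192&>336t+189,\\
162t&>160t-8,&\qquad 30st&>(s-1)(32t-1).
\end{aligned}
\]
All four hold, the last because $30s\ge32(s-1)$ for $s\le16$.

Finally, let $s\ge15$. It is shown in \cite{KSW} that $\ch(K_{15*k})\ge2k$ for even $k$, while $l(s,k)\le2k-1$ for all $s$.
\end{proof}

\end{document}
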